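# The Farrell–Jones component and the $K$-theory of modular group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trace methods are used to calculate the Farrell–Jones component of the $K$-theory of $kG$ in all degrees, for every group $G$ and every perfect field $k$ of characteristic $p$. The answer is ordinary homology of centralizers, glued along the $p$-th power map. The same formula gives the $p$-primary $K$-groups of every finite group over a finite field. For virtually abelian groups and arbitrary rings, the summands of the Farrell–Jones component are shown to be locally constant on the strata of a completed rational projective space.

## 1. Introduction

Fix a prime $p$. An element $g$ of a group $G$, with centralizer $Z(g)$, determines two Lie groups
$$\Lambda_g=(Z(g)\times\mathbf R)/\langle(g,1)\rangle,\qquad \Lambda'_g=(Z(g)\times\mathbf R)/\langle(g^p,p)\rangle,$$
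and two homomorphisms
$$a\colon\Lambda'_g\to\Lambda_g,\ (z,s)\mapsto(z,s),\qquad b\colon\Lambda'_g\to\Lambda_{g^p},\ (z,s)\mapsto(z,s/p).$$
When $G$ is finite these groups are compact. When $g$ has infinite order their identity components are contractible, so they can be replaced by $Z(g)/\langle g\rangle$ and $Z(g)/\langle g^p\rangle$. We show that their ordinary homology, together with $a$ and $b$, governs the $K$-theory of group algebras in characteristic $p$.

The Farrell–Jones conjecture, or its hyperelementary form in Quinn [Q], reduces the $K$-theory of a group ring to two ingredients. One is the $K$-theory of the finite subgroups. The other is the *Farrell–Jones component*, built from twisted Nil groups. Quinn decomposes this component over a rational projective space, stresses how poorly it is understood, and asks for a systematic description. The main result here, Theorem 1.2.1, gives one over perfect fields of characteristic $p$. Theorem 1.3.1 does the same for the finite subgroups.

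To my knowledge no general formula was available for either ingredient. Higher $K$-groups of modular group algebras have been studied for cyclic groups by Hesselholt–Madsen [HM2], for abelian groups (as truncated polynomial algebras) in [AGHL], and for $SL_2(\mathbf F_q)$ and its relatives by Moselle [Mo]. Lück, Reich, Rognes and Varisco [LRRV] express topological cyclic homology of a finite group algebra as a homotopy colimit over cyclic subgroups. Our formula in effect evaluates that colimit. For the structure of Nil groups of integral group rings see Chinburg, Morrow, Pappas and Taylor [CMPT].

The formula is modeled on three earlier results: Burghelea's calculation of cyclic homology [Bu], the Bökstedt–Hsiang–Madsen calculation for spherical group rings [BHM], and the Oliver–Taylor logarithm in degree one [O]. The result closest to our Theorem 2.1.2 is the comparison of $THH(\mathbf F_p)$ with $\mathbf Z$ in [AMMN].

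Two limitations should be stated. First, we do not calculate the Farrell–Jones component over $\mathbf Z$, the case needed for manifolds. Only Theorem 1.4.1 applies there. Second, no new case of the assembly conjecture is proved. The theorems calculate the domain of the assembly map, and do so for all groups.

The results are stated in §§1.2–1.4 and the proof is outlined in §1.5. It is carried out in §§2–4, and §5 treats projective spaces.

### 1.1 Notation

Let $\underline EG$ be the universal $G$-space with finite isotropy. Let $E_{\rm vc}$ be the one with virtually cyclic isotropy, and $E_{\rm fbc}$ the one whose isotropy groups are finite or of the form $F\rtimes\mathbf Z$ with $F$ finite.

A functor $\mathbb E$ on the orbit category of $G$ extends by homotopy colimits to a homology theory $\mathbb H^G(Y;\mathbb E)$ on $G$-CW complexes [DL]. For a ring $R$, let $\mathbb K$ be the usual functor with $\mathbb K(G/H)\simeq\mathbb K(RH)$, nonconnective $K$-theory. The Farrell–Jones component is the cofiber
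$$\mathbb H^G(\underline EG;\mathbb K)\to\mathbb H^G(E_{\rm vc};\mathbb K)\to\mathbb{FJ}(G;R),$$
and its homotopy groups are written $FJ_n(G;R)$. This is [Q, 1.3.1] with the free $G$-space taken contractible.

Throughout, $k$ is a perfect field of characteristic $p$, $W$ is its ring of Witt vectors, and $\sigma$ is the Frobenius of $W$. For a space $X$, the spectrum $W[X]=HW\wedge X_+$ has homotopy groups $H_*(X;W)$.

**1.1.1 Definition.** Suppose $\Lambda$ is a Lie group with group of components $\pi$. Let $\mathbb D(\Lambda)$ be the fiber of
$$W[(\underline E\pi)_{h\Lambda}]\to W[\underline E\pi/\pi].$$
Its homotopy groups are $D_n(\Lambda)=H_{n+1}(\underline E\pi/\pi,\,B\Lambda;\,W)$.

These groups are functorial in $\Lambda$, and inner automorphisms act trivially. When $\pi$ is finite they are the reduced homology groups of $B\Lambda$.

### 1.2 The Farrell–Jones component

**1.2.1 Theorem.** *For every group $G$ there is a long exact sequence*
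$$\cdots\to FJ_n(G;k)\to\bigoplus_{[g]}D_n\bigl(Z(g)/\langle g^p\rangle\bigr)\xrightarrow{\ a-\sigma b\ }\bigoplus_{[g]}D_n\bigl(Z(g)/\langle g\rangle\bigr)\to FJ_{n-1}(G;k)\to\cdots$$
*The sums run over conjugacy classes of elements of infinite order. The map $a$ preserves the class $[g]$, and $b$ takes it to $[g^p]$.*

For $G=F\rtimes_\alpha\mathbf Z$ with $F$ finite, $FJ_n(G;k)$ is the sum of Farrell Nil groups $NK_n(kF,\alpha)\oplus NK_n(kF,\alpha^{-1})$. In this case the quotients of centralizers are finite. The theorem therefore expresses these Nil groups, in all degrees, through homology of finite groups.

For most groups the answer depends on the field in the simplest possible way.

**1.2.2 Corollary.** *Suppose no element $g\in G$ of infinite order has $g^{p^i}$ conjugate to $g^{p^j}$ with $i\ne j$. Then*
$$FJ_n(G;k)\cong W\otimes_{\mathbf Z_p}FJ_n(G;\mathbf F_p).$$

### 1.3 Finite isotropy

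Let $\mathbb K_{\ge1}$ be the cover of $\mathbb K$ with homotopy only in positive degrees.

**1.3.1 Theorem.** *Suppose $k$ is finite and $G$ is any group. Put $M_n=\pi_n\mathbb H^G(\underline EG;\mathbb K_{\ge1})_{(p)}$. There is a long exact sequence*
$$\cdots\to M_n\to\bigoplus_{[g]}D_n(\Lambda'_g)\xrightarrow{\ a-\sigma b\ }\bigoplus_{[g]}D_n(\Lambda_g)\to M_{n-1}\to\cdots$$
*with sums over conjugacy classes of elements of finite order.*

For finite groups this reads as follows.

**1.3.2 Corollary.** *If $G$ and $k$ are finite there is an exact sequence*
$$\cdots\to K_n(kG)_{(p)}\to\bigoplus_{[g]}H_n(B\Lambda'_g;W)\xrightarrow{\ a-\sigma b\ }\bigoplus_{[g]}H_n(B\Lambda_g;W)\to K_{n-1}(kG)_{(p)}\to\cdots$$
*ending in a surjection onto $\bigoplus H_1(B\Lambda_g;W)$.*

The part of $K_n(kG)$ prime to $p$ depends only on the semisimple quotient of $kG$, so it is known from Quillen's calculation for finite fields.

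Now suppose $G$ satisfies the assembly conjecture. Examples are virtually abelian groups [Q] and the groups listed in [BKW]. By the splitting of [B] and [Q, 1.3.3],
$$K_n(kG)\cong\pi_n\mathbb H^G(\underline EG;\mathbb K)\oplus FJ_n(G;k).$$
The cofiber of $\mathbb H^G(\underline EG;\mathbb K_{\ge1})\to\mathbb H^G(\underline EG;\mathbb K)$ is ordinary Bredon homology with coefficients $K_0$. So for finite $k$ the two theorems reduce all of $K_*(kG)_{(p)}$ to ordinary homology.

### 1.4 Rational projective spaces

A *rational line* in $G$ is a commensurability class of infinite cyclic subgroups. For any ring $R$, the Farrell–Jones component is a sum of spectra $\mathbb{FJ}_L$, one for each conjugacy class of lines $L$ ([Q, 1.4.3], [LW]). In characteristic $p$, Theorem 1.2.1 refines this. Its sequence splits over the classes of the relation generated by conjugacy and $g\sim g^p$.

Quinn asks whether the $\mathbb{FJ}_L$ vary continuously in some topology, perhaps $p$-adic, on the set of lines. For virtually abelian groups their homotopy types do, for an elementary reason.

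Let $1\to A\to G\to Q\to1$ be exact, with $A$ free abelian of finite rank and $Q$ of finite order $q$. A line $L$ is given by a primitive vector in $A$, up to sign. Its stabilizer $Q_L$ acts on this vector by a character $\chi_L\colon Q_L\to\{\pm1\}$.

**1.4.1 Theorem.** *Suppose two lines $L,L'$ have the same stabilizer and character, and have primitive generators congruent modulo $q^2A$. Then $\mathbb{FJ}_L\simeq\mathbb{FJ}_{L'}$ for every ring $R$.*

Thus only finitely many homotopy types occur. The pairs $(Q_L,\chi_L)$ stratify projective space by linear subvarieties. On each stratum the homotopy type is locally constant in the $q$-adic topology, and it extends to the closure of the rational points.

### 1.5 Outline of the proof

Topological cyclic homology of $kG$ depends only on the free loop space $LBG$, with its circle action and its $p$-th power map. As a functor of such data it preserves colimits after $p$-completion. On the free object it has a single nonzero homotopy group. These two facts force it to be an ordinary homology theory. This is the argument of §2.

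In §3 the resulting formula is rewritten in terms of centralizers. In §4 we show that, for finite and finite-by-cyclic groups, the relevant part of $K$-theory is a Postnikov cover of the corresponding part of $TC$. Covers are natural, so the identifications can be assembled over any group.

## 2. The main argument

Limits and colimits are meant in the homotopy sense. The circle group is $\mathbb T$, and $\rho\colon\mathbb T\to\mathbb T$ is the $p$-th power map. We always take $TC$ to be $p$-completed.

### 2.1 Frobenius spaces

For a $\mathbb T$-space $X$, let $\rho^*X$ be the same space with $\mathbb T$ acting through $\rho$. Equivariant maps are regarded as equivalences when they are equivalences of underlying spaces.

**2.1.1 Definition.** A *Frobenius space* is a $\mathbb T$-space $X$ with an equivariant map $\psi\colon\rho^*X\to X$.

These are the spaces with a Frobenius lift at $p$ of [NS, §IV.3] and [McC]. The basic example is a free loop space, where $\psi$ runs through a loop $p$ times. Since $\rho^*$ preserves colimits, colimits of Frobenius spaces are formed on underlying spaces.

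The map $\psi$ is adjoint to a map $X\to X^{hC_p}$. Composing with the map to the Tate construction gives $\Sigma^\infty X_+$ a cyclotomic Frobenius at $p$. Define
$$T(X)=TC\bigl(THH(k)\wedge X_+\bigr).$$

There are two natural maps $a,b\colon(\rho^*X)_{h\mathbb T}\to X_{h\mathbb T}$. The map $a$ is the projection covering $B\rho$, and $b$ is induced by $\psi$. Define
$$P(X)=\operatorname{fiber}\Bigl(a-\sigma b\colon W[(\rho^*X)_{h\mathbb T}]\to W[X_{h\mathbb T}]\Bigr).$$

**2.1.2 Theorem.** *There is an equivalence $T(X)\simeq P(X)^\wedge_p$, natural in the Frobenius space $X$.*

### 2.2 Results quoted

We use three facts about topological cyclic homology.

1. The cyclic nerve $B^{\rm cy}\Pi$ of a monoid or groupoid is a Frobenius space, and $TC(k\Pi)\simeq T(B^{\rm cy}\Pi)$ naturally in $\Pi$. For a groupoid, $B^{\rm cy}\Pi\simeq LB\Pi$. See [HM1], [NS, §IV.3].

2. Colimits of cyclotomic spectra are formed on underlying spectra [NS, §II.1], and $TC/p$ preserves colimits of connective cyclotomic spectra [CMM, §2]. Hence $T$ preserves colimits as a functor to $p$-complete spectra.

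3. Suppose $R$ is a smooth commutative $k$-algebra. Let $\nu^n$ and $\tilde\nu^n$ be the kernel and cokernel of $1-C^{-1}\colon\Omega^n_R\to\Omega^n_R/d\Omega^{n-1}_R$, where $C^{-1}$ is the inverse Cartier operator. There are natural exact sequences
$$0\to\tilde\nu^{n+1}\to\pi_n(TC(R)/p)\to\nu^n\to0.$$
Also $\pi_{-1}TC(R)$ is the cokernel of $1-\sigma$ on the Witt vectors $W(R)=\pi_0TR(R)$. See [HM1], [GH1], [CMM, §4].

### 2.3 Free Frobenius spaces

The free Frobenius space on a $\mathbb T$-space $Y$ is
$$\Phi Y=\coprod_{j\ge0}(\rho^*)^jY,$$
with $\psi$ the shift. The inclusion of the summands with $j\ge1$ is a natural map $i\colon\Phi\rho^*Y\to\Phi Y$. Let $e$ be the composite
$$\Phi\mathbb T\xrightarrow{\ \Phi\rho\ }\Phi\rho^*\mathbb T\xrightarrow{\ i\ }\Phi\mathbb T.$$

**2.3.1 Lemma.** *The only nonzero homotopy group of $T(\Phi\mathbb T)$ is $\pi_{-1}\cong W$, and $e$ acts on it by $\sigma^{-1}$.*

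*Proof.* The cyclic nerve of the monoid $\{1,t,t^2,\dots\}$ consists of a point and one orbit $\mathbb T/C_m$ for each $t^m$ with $m\ge1$. The map $\psi$ identifies $\rho^*(\mathbb T/C_m)$ with $\mathbb T/C_{pm}$. So the reduced part of $TC(k[t])$ is the completed sum of the $T(\Phi(\mathbb T/C_m))$ over $m$ prime to $p$. On the summand $m=1$, the map $e$ is induced by $t\mapsto t^p$.

Apply 2.2(3) with $R=k[t]$. The forms $t^m\,dt/t$, $m\ge1$, are a basis of $\Omega^1_R$, and those with $m$ prime to $p$ span $dR$. We have
$$C^{-1}(ct^m\,dt/t)=c^pt^{pm}\,dt/t.$$
Since $k$ is perfect, $C^{-1}\colon\Omega^1_R\to\Omega^1_R/dR$ is bijective. Its inverse, composed with the projection from $\Omega^1_R$, lowers degrees and so is locally nilpotent. Therefore $1-C^{-1}$ is bijective on one-forms.

On $tk[t]$ the map $f\mapsto f-f^p$ is injective. Its cokernel is the direct sum of the groups $kt^m$ with $m$ prime to $p$. Hence the reduced part of $TC(k[t])/p$ is this direct sum, placed in degree $-1$.

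A $p$-complete spectrum whose reduction mod $p$ is concentrated in one degree is itself concentrated in that degree, and its homotopy group is torsion-free. This applies to $T(\Phi\mathbb T)$.

The Teichmüller class $[t^m]\in\pi_0TR(k[t])$ is defined by the points $\psi^j(t^m)$. So for $x\in W$ the class $x[t^m]$ lies in the summand indexed by $m$. By the calculation above, $x\mapsto x[t]$ is then a map $W\to\pi_{-1}T(\Phi\mathbb T)$ that is bijective mod $p$. Both groups are torsion-free and $p$-complete, so it is bijective.

Finally, $x[t^p]=\sigma(\sigma^{-1}(x)[t])$. In the cokernel of $1-\sigma$ this equals $\sigma^{-1}(x)[t]$. ∎

**2.3.2 Proposition.** *There is an equivalence $\Sigma T(\Phi Y)\simeq W[Y_{h\mathbb T}]^\wedge_p$, natural in the $\mathbb T$-space $Y$. Under it, the natural transformation induced by $i$ becomes $\sigma^{-1}a$.*

*Proof.* Evaluation at $Y=\mathbb T$ identifies colimit-preserving functors from $\mathbb T$-spaces to $p$-complete spectra with $p$-complete spectra carrying a $\mathbb T$-action. Both functors in the statement preserve colimits, the first by 2.2(2). Both take $\mathbb T$ to $HW$. The space of self-maps of $HW$ is discrete and $\mathbb T$ is connected, so the action is canonically trivial. This gives the equivalence.

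Now $i$ induces a transformation of colimit-preserving functors
$$W[(\rho^*Y)_{h\mathbb T}]^\wedge_p\to W[Y_{h\mathbb T}]^\wedge_p.$$
It is determined by its value at $\mathbb T$, an equivariant map $W[BC_p]\to HW$. The source is connective and the target is concentrated in degree $0$, so this map is determined by its effect on $\pi_0$.

The map $\rho\colon\mathbb T\to\rho^*\mathbb T$ induces the identity of $W$ on $\pi_0$. So $i$ has the same effect as $e$, namely $\sigma^{-1}$. The transformation $\sigma^{-1}a$ has this effect too, so the two agree. ∎

### 2.4 Proof of Theorem 2.1.2

For a Frobenius space $X$, consider the two maps
$$i,\ \Phi\psi\colon\ \Phi\rho^*X\rightrightarrows\Phi X.$$
Their composites with the counit $\Phi X\to X$ are both adjoint to $\psi$. So the coequalizer maps naturally to $X$.

The underlying space of the coequalizer is the mapping telescope of
$$X\xleftarrow{\ \psi\ }X\xleftarrow{\ \psi\ }X\xleftarrow{\ \psi\ }\cdots.$$
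This deformation retracts to its first term, so the map to $X$ is an equivalence.

Apply $T$, using 2.2(2) and Proposition 2.3.2. We find that $\Sigma T(X)$ is the cofiber of
$$\sigma^{-1}a-b\colon W[(\rho^*X)_{h\mathbb T}]^\wedge_p\to W[X_{h\mathbb T}]^\wedge_p.$$
Equivalently, $T(X)$ is the fiber. Composing with the automorphism $\sigma$ of the target turns the map into $a-\sigma b$. Each step is natural in $X$. ∎

## 3. Loop spaces and centralizers

### 3.1 Coefficient systems

On the orbit category of $G$, let $\mathcal L(G/H)$ be the free loop space of $(G/H)_{hG}\simeq BH$. Its set of components $\pi_0\mathcal L(G/H)$ is the set of conjugacy classes of $H$. Define three coefficient systems:
$$\mathbb P=P\circ\mathcal L,\qquad \mathbb U=\operatorname{fiber}\bigl(1-\sigma b\colon W[\pi_0\mathcal L]\to W[\pi_0\mathcal L]\bigr),\qquad \mathbb N=\operatorname{fiber}(\mathbb P\to\mathbb U).$$
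Here $b$ acts on conjugacy classes as the $p$-th power map, and $\mathbb P\to\mathbb U$ collapses each component to a point. By 2.2(1) and Theorem 2.1.2, the coefficient system $G/H\mapsto TC(kH)$ is $\mathbb P^\wedge_p$.

Taking $p$-th powers preserves both finite and infinite order. Each of the three systems therefore splits, and we write $\mathbb P=\mathbb P^{\rm fin}\oplus\mathbb P^{\rm inf}$, and similarly for the others.

**3.1.1 Lemma.** *For a $G$-CW complex $Y$ there are natural equivalences*
$$\begin{aligned}
\mathbb H^G(Y;W[\mathcal L_{h\mathbb T}])&\simeq\bigoplus_{[g]}W[(Y^g)_{h\Lambda_g}],\\
\mathbb H^G(Y;W[(\rho^*\mathcal L)_{h\mathbb T}])&\simeq\bigoplus_{[g]}W[(Y^g)_{h\Lambda'_g}],\\
\mathbb H^G(Y;W[\pi_0\mathcal L])&\simeq\bigoplus_{[g]}W[Y^g/Z(g)].
\end{aligned}$$
*The Lie groups act through $Z(g)/\langle g\rangle$. The maps $a$ and $b$ correspond to the homomorphisms of §1, together with the identity of $Y^g$ and the inclusion $Y^g\subset Y^{g^p}$ respectively.*

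*Proof.* Both sides preserve disjoint unions, pushouts along cell attachments, and unions of skeleta. It therefore suffices to construct the equivalences naturally on orbits.

For an orbit $Y$, a loop in $Y_{hG}$ is given by a point of $Y$ and a group element fixing it. So
$$\mathcal L(Y)\simeq\coprod_{[g]}(Y^g)_{hZ(g)}.$$
Taking components gives the third formula.

On the piece indexed by $g$, the circle $\mathbb T=B\mathbf Z$ acts through the central homomorphism $\mathbf Z\to Z(g)$ defined by $g$. This is the action associated to the extension
$$1\to Z(g)\to\Lambda_g\to\mathbb T\to1,$$
which gives the first formula. The pullback of this extension along $\rho$ is $\Lambda'_g$, with projection $a$. This gives the second.

Finally, $\psi$ takes the loop $(y,g)$ to $(y,g^p)$ and is the inclusion on centralizers. The corresponding map of extensions over $\mathbb T$ is $b$. ∎

### 3.2 Universal spaces

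For any coefficient system $\mathbb E$, define
$$\overline{\mathbb E}(G/H)=\operatorname{cofiber}\bigl(\mathbb H^G(\underline EG\times G/H;\mathbb E)\to\mathbb E(G/H)\bigr).$$
This vanishes when $H$ is finite.

**3.2.1 Lemma.** *There are natural equivalences $\overline{\mathbb P}\simeq\mathbb P^{\rm inf}$ and $(\overline{TC})^\wedge_p\simeq(\mathbb P^{\rm inf})^\wedge_p$.*

*Proof.* The fixed set $(\underline EG)^g$ is contractible when $g$ has finite order and empty otherwise. By 3.1.1, the map defining $\overline{\mathbb P}$ is therefore the inclusion of $\mathbb P^{\rm fin}$. The second statement follows because $\mathbb P\to TC$ is an equivalence mod $p$, and colimits preserve such maps. ∎

**3.2.2 Proposition.** *The spectra $\mathbb H^G(\underline EG;\mathbb N^{\rm fin})$ and $\mathbb H^G(E_{\rm fbc};\mathbb N^{\rm inf})$ are the fibers of*
$$a-\sigma b\colon\bigoplus_{[g]}\mathbb D(\Lambda'_g)\to\bigoplus_{[g]}\mathbb D(\Lambda_g),$$
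*with sums over the classes of finite and of infinite order respectively.*

*Proof.* Interchange the two fibers in the definition of $\mathbb N$ and apply 3.1.1. Then $\mathbb H^G(Y;\mathbb N)$ is the fiber of $a-\sigma b$ between two sums. Their terms are the fibers of
$$W[(Y^g)_{h\Lambda'_g}]\to W[Y^g/Z(g)]\qquad\text{and}\qquad W[(Y^g)_{h\Lambda_g}]\to W[Y^g/Z(g)].$$
It remains to see that in both cases $Y^g$ is a model for $\underline E(Z(g)/\langle g\rangle)$. It is then also a model for the finite extension $Z(g)/\langle g^p\rangle$.

Let $\langle g\rangle\subset J\subset Z(g)$. We need $Y^J$ to be contractible when $J/\langle g\rangle$ is finite, and empty otherwise. This is clear for $Y=\underline EG$ and $g$ of finite order.

Suppose $g$ has infinite order. If $J/\langle g\rangle$ is finite, then $J$ is virtually cyclic with infinite center, so it has the form $F\rtimes\mathbf Z$. Conversely, if $J$ has this form then $\langle g\rangle$ has finite index in it. This is the required condition for $Y=E_{\rm fbc}$. ∎

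## 4. From $TC$ to $K$-theory

We use the following results.

1. Suppose $I$ is a nilpotent ideal in a ring $B$ of characteristic $p$. The groups $K_n(B,I)$ vanish for $n\le0$, and each is annihilated by a power of $p$ [GH2]. The trace $\mathbb K(B,I)\to TC(B,I)$ is an equivalence [Mc].

2. For a finite-dimensional $k$-algebra $B$, the trace $\mathbb K(B)^\wedge_p\to TC(B)$ is an isomorphism on homotopy in degrees $\ge0$ [HM1].

3. For a regular noetherian ring $S$ with an automorphism, $\mathbb K(S)_{h\mathbf Z}\to\mathbb K(S\rtimes\mathbf Z)$ is an equivalence [Gr].

4. For every group and ring, $\mathbb H^G(E_{\rm fbc};\mathbb K)\to\mathbb H^G(E_{\rm vc};\mathbb K)$ is an equivalence [DQR].

### 4.1 Finite groups

*Proof of Theorem 1.3.1.* Suppose $H$ and $k$ are finite. The homotopy groups of $\mathbb P(G/H)$ are finitely generated over $\mathbf Z_p$. So this spectrum is $p$-complete and equals $TC(kH)$.

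The positive $K$-groups of the semisimple quotient of $kH$ are finite of order prime to $p$, and $K_0(kH)$ is free abelian. By (1) and (2), the trace therefore gives a natural equivalence
$$\mathbb K_{\ge1}(G/H)_{(p)}\simeq\mathbb P(G/H)_{\ge1}.$$

The spectrum $\mathbb U(G/H)$ has homotopy only in degrees $-1$ and $0$. The map $\mathbb P\to\mathbb U$ is bijective on $\pi_{-1}$ and onto on $\pi_0$. The kernel on $\pi_0$ is a quotient of a finite sum of groups $H_1(B\Lambda;W)$ with $\Lambda$ compact, so it is finite. But $\pi_0\mathbb P(G/H)=K_0(kH)\otimes\mathbf Z_p$ is torsion-free, so the kernel is zero.

It follows that $\mathbb N\to\mathbb P$ is the cover $\mathbb P_{\ge1}\to\mathbb P$. Hence $(\mathbb K_{\ge1})_{(p)}\simeq\mathbb N=\mathbb N^{\rm fin}$, naturally on orbits with finite isotropy. Now apply Proposition 3.2.2. ∎

Corollary 1.3.2 is the case where $\underline EG$ is a point.

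### 4.2 Finite-by-cyclic groups

For a $k$-algebra $B$ with an automorphism, and $\mathbb E$ equal to $\mathbb K$ or $TC$, write $\overline{\mathbb E}(B)$ for the cofiber of
$$\mathbb E(B)_{h\mathbf Z}\to\mathbb E(B\rtimes\mathbf Z).$$
If $H=F\rtimes\mathbf Z$ with $F$ finite, the real line is a model for $\underline EH$. So $\overline{\mathbb E}(G/H)\simeq\overline{\mathbb E}(kF)$.

**4.2.1 Lemma.** *Let $S$ be a finite-dimensional semisimple $k$-algebra with a $k$-linear automorphism. Then $\pi_n\overline{TC}(S)=0$ for $n\ge0$.*

*Proof.* First take $S=k$. The nontrivial components of $LB\mathbf Z$ form the free Frobenius space on $Y=\coprod\mathbb T/C_{|m|}$, where $m$ runs over the integers prime to $p$. By 2.3.2, $\overline{TC}(k)=T(\Phi Y)$ is a completed sum of copies of $W$ in degree $-1$.

Next suppose $S$ is a product of matrix algebras over $k$. The automorphism permutes the factors, and each cycle can be treated separately. On a cycle of length $\ell$, the action of $\mathbf Z$ is induced from an action of $\ell\mathbf Z$ on one factor. That action is inner by the Skolem–Noether theorem. By Morita invariance the cycle contributes one copy of $\overline{TC}(k)$.

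In general, since $k$ is perfect, $S$ is split by a finite Galois extension $k'/k$. Let $\Gamma$ be the Galois group and $W'=W(k')$. For any $k$-algebra $B$,
$$THH(B\otimes_kk')\simeq THH(B)\wedge_{THH(k)}THH(k').$$
Also $THH_*(k')=THH_*(k)\otimes_kk'$ and $\pi_0THH(k')^{h\mathbb T}=W'$. So a $W$-basis of $W'$ identifies $THH(B\otimes_kk')$, $\mathbb T$-equivariantly, with a finite sum of copies of $THH(B)$.

Extension of scalars therefore tensors the homotopy groups of both $THH(B)^{h\mathbb T}$ and $THH(B)^{t\mathbb T}$ with $W'$ over $W$. Since $W'/W$ is Galois, both spectra satisfy $\Gamma$-descent. So does $TC(B)$, which is the fiber of a map between them.

Apply this with $B=S$ and $B=S\rtimes\mathbf Z$. We get $\overline{TC}(S)\simeq\overline{TC}(S\otimes_kk')^{h\Gamma}$. Homotopy fixed points preserve vanishing in degrees $\ge0$, so the lemma follows from the split case. ∎

**4.2.2 Proposition.** *On orbits with finite or finite-by-cyclic isotropy there is a natural equivalence $\overline{\mathbb K}\simeq\mathbb N^{\rm inf}$.*

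*Proof.* The trace and Lemma 3.2.1 give natural maps
$$\overline{\mathbb K}\longrightarrow(\mathbb P^{\rm inf})^\wedge_p\longleftarrow\mathbb N^{\rm inf}.$$
We show that both are connective covers, which gives the natural equivalence. All three terms vanish for finite isotropy, so we evaluate at $G/H$ with $H=F\rtimes\mathbf Z$.

Begin with the left map. Let $I$ be the radical of $kF$, and put $S=kF/I$. By (3), $\overline{\mathbb K}(S)$ is contractible. So $\overline{\mathbb K}(kF)$ is the cofiber of
$$\mathbb K(kF,I)_{h\mathbf Z}\to\mathbb K(kH,\,I\cdot kH).$$
Both ideals are nilpotent. By (1), $\overline{\mathbb K}(kF)$ is connective and has $p$-torsion homotopy groups. Also by (1), there is a fiber sequence
$$\overline{\mathbb K}(kF)\to\overline{TC}(kF)\to\overline{TC}(S).$$
The middle term is $(\mathbb P^{\rm inf})^\wedge_p$. By Lemma 4.2.1, the first map is a connective cover.

Now consider the right map. An element of infinite order in $H$ has nonzero image in $\mathbf Z$, and $b$ multiplies this image by $p$. Looking at the terms whose image has smallest absolute value shows that $1-\sigma b$ is injective on the free $W$-module spanned by these conjugacy classes. The same argument works mod $p$. So $\mathbb U^{\rm inf}$ is a torsion-free group in degree $-1$, and its completion is also concentrated in degree $-1$.

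The spectrum $\mathbb N^{\rm inf}$ is the fiber of a map between sums of reduced homology spectra of finite groups. So it is connective, and its homotopy groups are $p$-torsion. Its completion is connective as well. Therefore $(\mathbb N^{\rm inf})^\wedge_p$ is the connective cover of $(\mathbb P^{\rm inf})^\wedge_p$.

It remains to remove the completion. By the first part of the proof, $(\mathbb N^{\rm inf})^\wedge_p\simeq\overline{\mathbb K}(kF)$, and this has $p$-torsion homotopy groups. So the fiber of $\mathbb N^{\rm inf}\to(\mathbb N^{\rm inf})^\wedge_p$ has $p$-torsion homotopy groups. But $p$ acts invertibly on the fiber of a $p$-completion. The fiber is therefore contractible. ∎

### 4.3 Proof of the main theorem

*Proof of Theorem 1.2.1.* The product $\underline EG\times E_{\rm fbc}$ is again a model for $\underline EG$. Together with (4), this gives
$$\mathbb{FJ}(G;k)\simeq\mathbb H^G(E_{\rm fbc};\overline{\mathbb K}),$$
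as in [Q, 1.3.2]. By Proposition 4.2.2 the coefficients can be replaced by $\mathbb N^{\rm inf}$. Proposition 3.2.2 then presents $\mathbb{FJ}(G;k)$ as the fiber of $a-\sigma b$, with sums over the classes of infinite order.

For such $g$, the projections $\Lambda_g\to Z(g)/\langle g\rangle$ and $\Lambda'_g\to Z(g)/\langle g^p\rangle$ have kernel $\mathbf R$. So they induce equivalences on $\mathbb D$. Taking homotopy groups gives the sequence in the theorem. ∎

*Proof of Corollary 1.2.2.* Form the graph whose vertices are the conjugacy classes of infinite order, with an edge from $[g]$ to $[g^p]$. The hypothesis says that it has no cycles. So there is an integer-valued function $h$ on the vertices with $h[g^p]=h[g]+1$.

Apply $\sigma^{-h[g]}$ to the summand $[g]$ in both source and target. This conjugates $a-\sigma b$ to $a-b$. The latter is obtained from the map for $\mathbf F_p$ by the flat base change $\mathbf Z_p\to W$. ∎

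### 4.4 Sample application

To show how the sequence is used, take $G=(\mathbf Z/p)^r$ and $k=\mathbf F_p$ in Corollary 1.3.2. Then $b$ takes every summand to the one indexed by $1$.

For $g\ne1$, write $G=\langle g\rangle\times G'$. Then $\Lambda'_g\cong C_p\times G'\times\mathbb T$, with $C_p$ generated by $(g,1)$, and $a$ is the projection to $\Lambda_g\cong G'\times\mathbb T$. So $a$ is onto in homology. By the Künneth formula, its kernel is an $\mathbf F_p$-vector space with Poincaré series
$$\frac{x}{(1-x^2)^2(1-x)^{r-1}}.$$

For $g=1$, both Lie groups are $G\times\mathbb T$. The map $a-b$ multiplies $H_*(G)\otimes H_{2j}(B\mathbb T)$ by $p^j-1$. So in positive degrees its kernel and cokernel are both $\tilde H_*(G)$.

The kernel for $g\ne1$ maps to this cokernel by $b$, with image containing the kernel of $H_*(G)\to H_*(G/\langle g\rangle)$. As $g$ runs over a basis of $G$, these kernels span $\tilde H_*(G)$. So the total map $a-b$ is onto.

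All torsion in the source has exponent $p$. Hence the groups $K_n(\mathbf F_pG)_{(p)}$, $n\ge1$, are elementary abelian, and counting gives
$$\sum_{n\ge1}\dim K_n(\mathbf F_pG)_{(p)}\,x^n=\frac{(p^r-1)\,x}{(1-x^2)^2(1-x)^{r-1}}.$$
This agrees with [HM2] for $r=1$, and with Magurn's rank $(r-1)(p^r-1)$ for $K_2$ [Ma].

## 5. Rational projective spaces

Here we prove Theorem 1.4.1. The group $A$ is written additively.

### 5.1 Reduction to group theory

Let $G_L$ be the preimage of $Q_L$ in $G$. It is the commensurator of $L$. Let $\mathcal F_L$ be the family of its subgroups that are finite or commensurable with $L$. By [LW],
$$\mathbb{FJ}_L=\operatorname{cofiber}\bigl(\mathbb H^{G_L}(\underline EG_L;\mathbb K)\to\mathbb H^{G_L}(E_{\mathcal F_L}G_L;\mathbb K)\bigr).$$
This depends only on the isomorphism type of the pair $(G_L,L)$. The theorem therefore follows from the next lemma.

**5.1.1 Lemma.** *Under the hypotheses of 1.4.1, some automorphism of $G_L=G_{L'}$ takes $L$ to $L'$.*

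### 5.2 Proof of the lemma

Let $v\equiv v'$ mod $q^2A$ be the primitive generators. Put $r=|Q_L|$ and
$$B=\{y\in A\mid uy=\chi_L(u)y\text{ for all }u\in Q_L\}.$$
This is a direct summand of the abelian group $A$ and contains $v$ and $v'$. Hence $v-v'\in q^2B$. If $B$ has rank one then $L=L'$, so suppose the rank is at least two.

Choose $\gamma\in SL(B)$ with $\gamma v=v'$. Its reduction mod $q^2$ fixes $v$. The stabilizer of $v$ in $SL(B)$ maps onto the stabilizer in $SL(B/q^2B)$, because $SL_m(\mathbf Z)\to SL_m(\mathbf Z/q^2)$ is onto for all $m$. After correcting $\gamma$ by an element of the stabilizer, we may assume $\gamma\equiv1$ mod $q^2$.

The map $\tau=\sum_{u\in Q_L}\chi_L(u)u\colon A\to B$ is $Q_L$-equivariant, and it is multiplication by $r$ on $B$. Since $r$ divides $q$, we can define
$$\mu=r^{-2}(\gamma-1)\tau\colon A\to B.$$
This is equivariant as well, because $Q_L$ acts on $B$ by scalars.

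By [Q, 4.1.1] there is a crossed homomorphism $\beta\colon G_L\to A$ with $\beta(y)=ry$ for $y\in A$. Varying the construction of expansive maps in [Q, §4.3], set
$$\theta(h)=\mu(\beta(h))\cdot h.$$
Since $\mu\beta$ is a crossed homomorphism, $\theta$ is an endomorphism of $G_L$.

On $A$ it equals $1+r\mu$. So it restricts to $\gamma$ on $B$, and it induces the identity on $A/B$ and on $G_L/A$. It is therefore an automorphism, and $\theta(v)=v'$. This proves the lemma and Theorem 1.4.1. ∎

## References

[AGHL] V. Angeltveit, T. Gerhardt, M. Hill, A. Lindenstrauss, *On the algebraic K-theory of truncated polynomial algebras in several variables*, J. K-Theory 13 (2014).

[AMMN] B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, *On the Beilinson fiber square*, Duke Math. J. 171 (2022).

[B] A. Bartels, *On the domain of the assembly map in algebraic K-theory*, Algebr. Geom. Topol. 3 (2003).

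[BHM] M. Bökstedt, W.-C. Hsiang, I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993).

[BKW] U. Bunke, D. Kasprowski, C. Winges, *On the Farrell–Jones conjecture for localising invariants*, arXiv:2111.02490.

[Bu] D. Burghelea, *The cyclic homology of the group rings*, Comment. Math. Helv. 60 (1985).

[CMM] D. Clausen, A. Mathew, M. Morrow, *K-theory and topological cyclic homology of henselian pairs*, J. Amer. Math. Soc. 34 (2021).

[CMPT] T. Chinburg, M. Morrow, G. Pappas, M. J. Taylor, *The Nil K-groups of finite groups*, arXiv:2609.13908.

[DL] J. Davis, W. Lück, *Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory*, K-Theory 15 (1998).

[DQR] J. Davis, F. Quinn, H. Reich, *Algebraic K-theory over the infinite dihedral group: a controlled topology approach*, J. Topol. 4 (2011).

[GH1] T. Geisser, L. Hesselholt, *Topological cyclic homology of schemes*, Proc. Sympos. Pure Math. 67 (1999).

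[GH2] T. Geisser, L. Hesselholt, *On the relative and bi-relative algebraic K-theory of rings of finite characteristic*, J. Amer. Math. Soc. 24 (2011).

[Gr] D. Grayson, *The K-theory of semilinear endomorphisms*, J. Algebra 113 (1988).

[HM1] L. Hesselholt, I. Madsen, *On the K-theory of finite algebras over Witt vectors of perfect fields*, Topology 36 (1997).

[HM2] L. Hesselholt, I. Madsen, *Cyclic polytopes and K-theory of truncated polynomial algebras*, Invent. Math. 130 (1997).

[LRRV] W. Lück, H. Reich, J. Rognes, M. Varisco, *Assembly maps for topological cyclic homology in group algebras*, J. Reine Angew. Math. 755 (2019).

[LW] W. Lück, M. Weiermann, *On the classifying space of the family of virtually cyclic subgroups*, Pure Appl. Math. Q. 8 (2012).

[Ma] B. Magurn, *Explicit $K_2$ of some finite group rings*, J. Pure Appl. Algebra 209 (2007).

[Mc] R. McCarthy, *Relative algebraic K-theory and topological cyclic homology*, Acta Math. 179 (1997).

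[McC] J. McCandless, *On curves in K-theory and TR*, arXiv preprint (2021).

[Mo] I. Moselle, *The algebraic K-theory of $k[SL_2(\mathbb F_q)]$*, arXiv:2606.21421.

[NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).

[O] R. Oliver, *Whitehead groups of finite groups*, London Math. Soc. Lecture Note Ser. 132 (1988).

[Q] F. Quinn, *Hyperelementary assembly for K-theory of virtually abelian groups*, arXiv preprint (2005, revised 2006).
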